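\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sh}{\mathrm{Sh}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}

\begin{document}

\title{\bf Thick Geometries of Type $H_4$\\ with the Intersection Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tits proved that a geometry of irreducible spherical type other than $H_3$ and $H_4$ is a building if and only if it has the intersection property, and he asked whether these two types are true exceptions. We settle the case that has remained open, that of thick geometries of type $H_4$. Over any infinite skew field, the points, lines and planes of projective $5$-space, together with a suitable set of solids, form a thick geometry of type $H_4$ with the intersection property. No building covers such a geometry. Nevertheless, we can arrange that any two chambers lie in an apartment and, over the complex numbers, that the collineations preserving the geometry act flag-transitively. Thick flag-transitive geometries with the intersection property are obtained in the same way for all string diagrams with labels $3,\ldots,3,m$, where $m\geq 5$.
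\end{abstract}

\section{Introduction}

There are two classical ways to recognize a \emph{building}. The first one \cite{Tit:74} is through its \emph{apartments}: there must be enough of them to join any two chambers, and any two must be isomorphic in a way that respects their intersection. Abramenko and Van Maldeghem \cite{Abr-Mal:10} studied these intersections, and showed that every convex subcomplex of an apartment occurs once all panels lie in at least four chambers. The second way is Tits' \emph{local approach} \cite{Tit:81}. It prescribes only the residues of rank two, by means of a Coxeter diagram. This is not sufficient, and the missing ingredient is again a condition on intersections, this time of \emph{shadows}. By Corollary~6 of \cite{Tit:81}, a geometry of irreducible spherical type different from $H_3$ and $H_4$ is a building if and only if it satisfies the \emph{intersection property} (Int). About the two excluded types Tits wrote \cite[p.~544]{Tit:81}:
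\begin{quote}
``I do not know whether $H_3$ and $H_4$ are true exceptions.''
\end{quote}

For thick geometries this is a question of existence, because no thick building has a residue of type $H_3$, see \cite{Tit:77}. Busch and Van Maldeghem \cite{Bus-Mal:26} have recently answered Tits' question for $H_3$, where they obtain a thick example by a free construction, and for non-thick geometries of type $H_4$. They leave the thick case of $H_4$ open. Earlier, Struyve \cite{Str:15} had given free constructions of geometries of various Coxeter types, among them $C_n$ and $H_4$; the problem is to have thickness and (Int) at the same time.

In this paper we show that thick geometries of type $H_4$ satisfying (Int) exist, and that they can resemble a building quite closely. Ours are fully embedded in a projective space of finite dimension, any two of their chambers lie in a copy of the Coxeter complex, and some of them admit a flag-transitive group of collineations. By passing to the residue of a point one gets examples of type $H_3$ with the same properties. Thus, of the two axioms about apartments, only the one about their intersections has to be given up.

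The idea is not to build the geometry from scratch. We keep \emph{all} points, lines and planes of a projective $5$-space, and we only select solids. Then (Int) is inherited from the projective space, and residual connectedness comes for free, since any two solids share a line. A single condition remains: the planes and the selected solids through each line must form a generalized pentagon. We meet it by adding solids in general position.

Several of our tools have a long history. Completing a graph of large girth by adding paths is the free construction of projective planes and generalized polygons due to Hall \cite{Hal:43} and Tits \cite{Tit:77}. Selecting subspaces over an infinite field by transfinite induction is also a standard device, see \cite{Beu-Cam:94}. To enlarge the group we use the familiar method of adjoining a free generator and arguing in the Bass--Serre tree \cite{Ser:80}.

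In Section~\ref{MR} we set up the terminology and formulate the results. Section~\ref{paths} reduces them to a problem about graphs and contains our Main Lemma, which produces the paths. Apartments are constructed in Section~\ref{apartments}. These pieces are assembled in Section~\ref{skew} for arbitrary infinite skew fields, and in Section~\ref{transitive} in the presence of a group.

\section{Preliminaries and Main Results}\label{MR}

Our terminology for geometries is that of \cite{Tit:81}; for buildings we refer to \cite{Abr-Bro:08}. A \emph{flag} of a geometry is a set of pairwise incident elements, and a \emph{chamber} is a flag containing an element of each type. A geometry is \emph{thick} if every flag of corank $1$ lies in at least three chambers. It is \emph{residually connected} if the residues of rank $1$ are nonempty and those of rank at least $2$ are connected. A \emph{generalized $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$ in which every vertex has at least two neighbours. For a Coxeter diagram $M=(m_{ij})$, a \emph{geometry of type $M$} is a residually connected geometry whose residues of type $\{i,j\}$ are generalized $m_{ij}$-gons.

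The \emph{shadow} $\Sh_i(F)$ of a flag $F$ is the set of elements of type $i$ incident with all members of $F$. The intersection property reads as follows.
\begin{itemize}
\item[(Int)] For every type $i$ and any two elements $x,y$, the set $\Sh_i(x)\cap\Sh_i(y)$ is either empty or equal to $\Sh_i(E)$ for some flag $E$ incident with $x$ and $y$.
\end{itemize}
By an \emph{apartment} of a geometry of type $M$ we mean the image of the Coxeter complex of type $M$ under an injective, type-preserving simplicial map to the complex of flags.

For integers $n,m\geq 3$, let $M(n,m)$ be the string diagram on $\{1,\ldots,n\}$ with $m_{i,i+1}=3$ for $i\leq n-2$ and $m_{n-1,n}=m$. So $M(n,4)=C_n$, $M(3,5)=H_3$ and $M(4,5)=H_4$.

Let $V$ be a right vector space of dimension $n+2$ over an infinite skew field $K$. From now on, all dimensions are vector space dimensions. The subspaces of $V$ of dimension $n-2$, $n-1$ and $n$ will be called \emph{ridges}, \emph{facets} and \emph{blocks}, respectively. For $n=4$ these are the lines, planes and solids of $\PG(5,K)$. Note that two distinct blocks either span $V$ and meet in a ridge, or span a hyperplane and meet in a facet.

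Let $\cS$ be a set of blocks. The \emph{link} $\cS_L$ of a ridge $L$ is the bipartite graph whose vertices are all facets containing $L$ and all members of $\cS$ containing $L$, adjacency being inclusion. We call $\cS$ an \emph{$m$-system} if the link of every ridge is a thick generalized $m$-gon. Finally, $\Gamma(\cS)$ denotes the geometry whose elements are the members of $\cS$ and all subspaces of $V$ of dimension $1,\ldots,n-1$. The type of an element is its dimension, and incidence is inclusion.

The following reduction will be proved in Section~\ref{paths}.

\begin{prop}\label{reduction}
If $\cS$ is an $m$-system, then $\Gamma(\cS)$ is a thick geometry of type $M(n,m)$ satisfying {\rm(Int)}.
\end{prop}

Our results say that such systems exist as soon as $m\geq 5$.

\begin{theorem}[First Main Result]\label{mr1}
Let $K$ be an infinite skew field, and let $n\geq 3$ and $m\geq 5$. Then $V$ contains an $m$-system $\cS$. If $(n,m)=(4,5)$, then $\cS$ can be chosen so that any two chambers of $\Gamma(\cS)$ lie in an apartment.
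\end{theorem}

A cover of a thick geometry is thick, and there are no thick buildings of type $H_4$ by \cite{Tit:77}. So we obtain the answer to Tits' question.

\begin{cor}
There exist thick geometries of type $H_4$ satisfying {\rm(Int)}. None of them is a building or is covered by a building.
\end{cor}

\begin{remark}\rm
The hypotheses are sharp in the following respects. There is no $4$-system: by Tits' theorem, $\Gamma(\cS)$ would be a polar space, although any two of its points are collinear. Over a finite field there is no $5$-system, since finite thick generalized pentagons do not exist \cite{Fei-Hig:64}. Nor can the dimension of $V$ be lowered, since any two blocks in a space of dimension $n+1$ share a facet.
\end{remark}

The spherical buildings of rank $4$ come with large groups, so one would like to have a group in type $H_4$ as well. This is possible if the field has enough automorphisms, for instance if $K=\mathbb{C}$.

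\begin{theorem}[Second Main Result]\label{mr2}
Let $K$ be an algebraically closed field of infinite transcendence degree over its prime field, and let $n\geq 3$ and $m\geq 5$. Then there exist an $m$-system $\cS$ in $V$ and a group $G$ of semilinear automorphisms of $V$ preserving $\cS$, such that $G$ is transitive on the set of all ordered bases of members of $\cS$. In particular, $G$ is transitive on the chambers of $\Gamma(\cS)$. If $(n,m)=(4,5)$, one can require in addition that any two chambers lie in an apartment.
\end{theorem}

We do not claim that $G$ is transitive on a system of apartments. Also, our method needs the label $m$ to sit at an end of the diagram; it says nothing about, e.g., the string diagram with labels $3,5,3$.

\section{Constructing paths}\label{paths}

\emph{Proof of Proposition~\ref{reduction}.} Write $\Gamma=\Gamma(\cS)$. Every facet lies in at least three members of $\cS$, and every nonzero subspace of an element of $\Gamma$ is an element of $\Gamma$. Hence every flag extends to a chamber, and $\Gamma$ is thick. The residues of type $\{n-1,n\}$ are the links. A residue of type $\{i,j\}$ with $i,j<n$ is a residue in the projective space of a block. A residue of type $\{i,n\}$ with $i\leq n-2$ is a generalized digon, because the corresponding flag contains a facet. So the diagram is $M(n,m)$.

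Consider a residue of rank at least $2$. If its types do not form an interval, then its incidence graph is the join of two nonempty graphs. If they form an interval not containing $n$, then it is a projective geometry. In both cases it is connected. In the remaining case it consists of all elements properly containing some subspace $U$, with $0\leq\dim U\leq n-2$. Each of these lies in a member of $\cS$. Two members of $\cS$ containing $U$ meet in dimension at least $n-2$, so they share a ridge $L\supseteq U$, and they are joined by a path in $\cS_L$. Hence $\Gamma$ is residually connected.

We verify (Int) for two arbitrary flags $F_1,F_2$. Let $F_a^-$ be the largest member of $F_a\cup\{0\}$ of dimension at most $i$, and $F_a^+$ the smallest member of $F_a\cup\{V\}$ of dimension at least $i$. Put $A=F_1^-+F_2^-$ and $B=F_1^+\cap F_2^+$. Then $\Sh_i(F_1)\cap\Sh_i(F_2)$ consists of the elements $Z$ of type $i$ with $A\subseteq Z\subseteq B$. If such a $Z$ exists, then $E=\{A,B\}\setminus\{0,V\}$ is a flag of $\Gamma$ with precisely this shadow. It is incident with $F_a$ since $F_a^-\subseteq A\subseteq B\subseteq F_a^+$. \qed

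For the rest of the paper we assume $m\geq 5$. A set of blocks is called \emph{sparse} if none of its links contains a cycle of length less than $2m$. A \emph{gap} of $\cS$ is a pair $(L,\{x,y\})$, where $L$ is a ridge and $x,y$ are vertices of $\cS_L$ at distance greater than $m$ (possibly infinite). A sparse set without gaps, such that every facet lies in at least three of its members, is an $m$-system.

Let $\cF$ be a set of subspaces and $E$ a nonzero subspace of $V$. We say that $v\in E$ is \emph{general in $E$ over $\cF$} if every finite sum of members of $\cF$ (the empty sum included) which contains $v$ also contains $E$. We shall have two sources of general vectors.

\begin{lemma}\label{general}
\begin{itemize}
\item[$(1)$] If $|\cF|<|K|$, then some vector is general in $E$ over $\cF$.
\item[$(2)$] Let $K$ be a field and $V=K^{n+2}$, and suppose that $E$ and all members of $\cF$ are defined over a subfield $k$. If the coordinates of $v\in E$ with respect to a $k$-rational basis of $E$ are algebraically independent over $k$, then $v$ is general in $E$ over $\cF$.
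\end{itemize}
\end{lemma}

\proof (1) There are fewer than $|K|$ finite sums, so it suffices to see that $E$ is not the union of fewer than $|K|$ proper subspaces. This is clear if $\dim E=1$. Otherwise $E$ has $|K|$ hyperplanes; we pick one which is not among the given subspaces and use induction on the dimension.

(2) A finite sum not containing $E$ is annihilated by a $k$-rational linear form that is nonzero on $E$. Such a form does not vanish at $v$. \qed

The next observation controls how a new block meets the old ones.

\begin{lemma}\label{oneblock}
Let $\pi$ be a facet, $U$ a block, $v\in V\setminus\pi$ and $T=\pi+\<v\>$. If $U+\pi=V$ or $v\notin U+\pi$, then $T\neq U$, and no facet other than $\pi$ lies in both $T$ and $U$.
\end{lemma}

\proof Suppose that a facet $\rho\neq\pi$ lies in $T\cap U$, as would be the case if $T=U$. Then $v\in T=\pi+\rho\subseteq U+\pi$. Moreover $U$ contains the ridge $\pi\cap\rho$, so $\dim(U+\pi)\leq n+1$. This contradicts the hypothesis. \qed

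\begin{cor}\label{leaf}
Let $\pi$ be a facet, let $v$ be general in $V$ over $\cS\cup\{\pi\}$, and put $T=\pi+\<v\>$. Then $T\notin\cS$, and $T$ lies on no cycle in a link of $\cS\cup\{T\}$.
\end{cor}

\proof On a cycle, $T$ would share two different facets with members of $\cS$. \qed

Let $x,y$ be vertices of a link $\cS_L$. Consider a sequence $x=x_0,x_1,\ldots,x_\ell=y$ of subspaces containing $L$ which are alternately facets and blocks, consecutive terms being incident. The terms $x_1,\ldots,x_{\ell-1}$ are called \emph{inner}. Let $\cS'$ consist of the members of $\cS$ and the inner blocks. The sequence is a \emph{free path over $\cS$} if
\begin{itemize}
\item[(F1)] its terms are pairwise distinct, and no inner block belongs to $\cS$;
\item[(F2)] an inner facet $x_j$ lies in no member of $\cS'$ other than $x_{j-1}$ and $x_{j+1}$;
\item[(F3)] an inner block $x_j$ shares no facet other than $x_{j-1}$ and $x_{j+1}$ with another member of $\cS'$.
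\end{itemize}

\begin{mlemma}\label{main}
Let $x,y$ be vertices at distance at least $4$ in $\cS_L$, and let $\ell\geq 4$ be an integer congruent to $\dim x-\dim y$ modulo $2$. Let $J\subseteq\{1,\ldots,\ell-1\}$ be the set of positions of the inner facets in an alternating sequence of length $\ell$ from $x_0=x$ to $x_\ell=y$. For $j\in J$ put
$$E_j=x \mbox{ if } j=1,\qquad E_j=y \mbox{ if } j=\ell-1,\qquad E_j=V \mbox{ otherwise.}$$
For $j\in J$, in increasing order, let $x_j=L+\<v_j\>$, where $v_j$ is general in $E_j$ over
$$\cS\cup\{L,x,y\}\cup\{x_i\mid i\in J,\ i<j\}.$$
For the other inner positions put $x_j=x_{j-1}+x_{j+1}$. Then $x_0,\ldots,x_\ell$ is a free path over $\cS$.
\end{mlemma}

\proof Each $E_j$ has dimension at least $n$. So $v_j$ lies neither in $L$, nor in an earlier facet of the sequence, nor in $y$ if $y$ is a facet. Therefore the facets of the sequence are pairwise distinct, and all terms have the correct dimension.

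We refer to the choice of $v_j$ as \emph{step $j$}. It creates the inner block $x_{j-1}$ if $j\geq 2$, and also the inner block $x_{\ell-1}$ if $j=\ell-2$. Let $\cS_j$ consist of the members of $\cS$ and the blocks created before step $j$. All of these are finite sums of subspaces over which $v_j$ is general. We claim:
\begin{itemize}
\item[$(\ast)$] A block created at step $j$ does not belong to $\cS_j$, and it shares with the members of $\cS_j$ no facets other than its two neighbours in the sequence.
\end{itemize}

\textbf{Case I: $E_j=V$.} Apply Lemma~\ref{oneblock} with $v=v_j$ and $\pi=x_{j-2}$, and also with $\pi=y$ if $j=\ell-2$. In the latter situation the two blocks created are distinct, because $v_j\notin x_{j-2}+y$, and so they meet in $x_j$.

\textbf{Case II: $j=\ell-1$.} Here $y$ is a block and $j-2\in J$. No facet $x_i$ with $i<j$ lies in $y$: for $i=0$ this holds by hypothesis, and otherwise because $E_i\not\subseteq y$. Put $\pi=x_{j-2}$. Then $x_{j-1}=\pi+\<v_j\>$ is different from $y$ and meets it in $x_j$.

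Now let $U\in\cS_j\setminus\{y\}$. We show that $U+\pi+y=V$. If not, then $U+y$ is a hyperplane containing $\pi$. If $U\in\cS_{j-2}$, the choice of $v_{j-2}$ forces $E_{j-2}\subseteq U+y$. But $E_{j-2}+y=V$, since $E_{j-2}$ is either $V$ or the block $x$, which shares no facet with $y$. So $U$ must be the block $x_{j-3}$, created at step $j-2$. By Case~I, the facet $U\cap y$ is then $x_{j-4}$ or $x_{j-2}$, and we have excluded both.

Consequently, if $U+\pi\neq V$, then $y\not\subseteq U+\pi$ and hence $v_j\notin U+\pi$. Lemma~\ref{oneblock} now yields $(\ast)$.

In particular, (F1) holds. For (F2), let $j\in J$. A member of $\cS_j$ containing $x_j$ contains $E_j$, so it equals $E_j$ and is a neighbour of $x_j$. The blocks created at step $j$ are neighbours of $x_j$ as well. A block created later and containing $x_j$ shares this facet with the earlier block $x_{j-1}$, so it is a neighbour of $x_j$ by $(\ast)$.

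For (F3), let an inner block $T$ share a facet $\rho$ with another member $U$ of $\cS'$. By $(\ast)$ and Case~I we may assume that $U$ is created after $T$. By $(\ast)$, applied to $U$, either $\rho$ is an inner facet or $\rho=y$. In the first case $\rho$ is a neighbour of $T$ by (F2). In the second case, $T=x_{j-1}$ for some $j\in J$ with $E_j=V$, and $v_j\in T=x_{j-2}+y$, which is impossible. \qed

A \emph{shortcut} for a gap $(L,\{x,y\})$ is an alternating sequence as above from $x$ to $y$ whose length is $m-1$ or $m$, as dictated by parity. Since $m-1\geq 4$, the Main Lemma applies to shortcuts. For use in Section~\ref{transitive} we allow many of them to be added at once.

\begin{lemma}\label{shortcuts}
Let $\cS$ be sparse, and choose one shortcut for each gap in some set of gaps of $\cS$. Suppose that each of them is free over the set consisting of the members of $\cS$ and the inner blocks of all other shortcuts. Then the set $\cS'$ obtained by adding all inner blocks to $\cS$ is sparse.
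\end{lemma}

\proof Consider a cycle in a link $\cS'_L$. If it contains an inner block of a shortcut, then by (F2) and (F3) it contains the whole shortcut. Moreover, $L$ is the intersection of the two neighbours of that block, so it is the ridge of the corresponding gap. Different shortcuts have only end terms in common. Hence the cycle is made up of $r\geq 0$ shortcuts, joined by (possibly trivial) paths in $\cS_L$.

If $r=0$, its length is at least $2m$ by assumption. If $r=1$, the length is at least $(m-1)+(m+1)$. If $r=2$, the two shortcuts have different pairs of ends, so the length exceeds $2m-2$; and it is even. If $r\geq 3$, the length is at least $3(m-1)\geq 2m$. \qed

\section{Constructing apartments}\label{apartments}

Throughout this section $(n,m)=(4,5)$, so $\dim V=6$. Let $X$ be the boundary complex of the $600$-cell. Its barycentric subdivision is the Coxeter complex of type $H_4$. We use the following well-known facts (see \cite{Cox:73} and \cite{Prz-Swi:09}). The complex $X$ is a centrally symmetric flag triangulation of the $3$-sphere, its vertex links are icosahedra, and every $4$-cycle in $X$ has a diagonal. In particular, each triangle lies in two tetrahedra and each edge lies in five. Vertices belonging to antipodal tetrahedra are at distance at least $3$.

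We fix three subcomplexes of $X$:
\begin{itemize}
\item[$Y_1$:] the union of the five tetrahedra on an edge $\{p,q\}$;
\item[$Y_2$:] the union of two tetrahedra on a vertex $p$ which correspond to antipodal triangles of the link of $p$;
\item[$Y_3$:] the union of two antipodal tetrahedra.
\end{itemize}
If $Y$ is one of these, then $Y$ is a full subcomplex. An edge of $Y$ lies in one tetrahedron of $Y$, in two adjacent ones, or in five. For a vertex $a\notin Y$ we write $N_Y(a)$ for the set of its neighbours in $Y$.

\begin{lemma}\label{neighbours}
The set $N_Y(a)$ is contained in a tetrahedron of $Y$, unless $Y=Y_2$ and $N_Y(a)$ consists of $p$ and one vertex from each of the three antipodal pairs in the link of $p$ in $Y$.
\end{lemma}

\proof Suppose $a$ has two non-adjacent neighbours $b,b'\in Y$. Then $Y\neq Y_3$. The $4$-cycle $a,b,p,b'$ has a diagonal, so $a$ is adjacent to $p$. If $Y=Y_1$, then $a$ is likewise adjacent to $q$, contradicting $a\notin Y$. So $Y=Y_2$, and $a$ is one of the six remaining vertices of the icosahedron around $p$. Each of these is adjacent to two vertices of one of the triangles and to the antipode of the third, and to no other vertex of the two triangles. \qed

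If $\varphi$ maps vertices to vectors, we denote by $[A]$ the span of the images of a set $A$ of vertices. A \emph{seed} for $\cS$ is a map $\varphi$ from the vertex set of some $Y\in\{Y_1,Y_2,Y_3\}$ to $V$ such that
\begin{itemize}
\item[(S1)] $[A]\in\cS$ for each tetrahedron $A$ of $Y$;
\item[(S2)] $[A]\neq[A']$ for distinct simplices $A,A'$ of $Y$;
\item[(S3)] $\dim[N_Y(a)]=|N_Y(a)|$ for each vertex $a\notin Y$.
\end{itemize}
An extension of $\varphi$ to all vertices of $X$ is called \emph{general over} a set $\cF$ of subspaces if, for some ordering of the vertices outside $Y$, each new vector is general in $V$ over $\cF$ together with the spans of the vectors already present. Its \emph{new blocks} are the subspaces $[A]$, where $A$ is a tetrahedron not in $Y$. We say that a seed is \emph{completed} in a set $\cS'\supseteq\cS$ if it has an extension to $X$ under which all tetrahedra span members of $\cS'$ and distinct simplices span distinct subspaces. Such an extension defines an apartment of $\Gamma(\cS')$.

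\begin{lemma}\label{complete}
Let $\cS$ be sparse, and choose an extension for each seed in some set of seeds for $\cS$. Suppose that each of them is general over the set consisting of the members of $\cS$ and the new blocks of all other extensions. Then the set $\cS'$ obtained by adding all new blocks to $\cS$ is sparse, and all these seeds are completed in $\cS'$.
\end{lemma}

\proof We first look at a single extension, general over the set $\cF$ of blocks described in the statement. We write each simplex of $X$ as $A\cup N$, where $A$ is its part in $Y$ and $N$ is the rest. If $W$ is a finite sum of members of $\cF$ and subspaces $[A]$, and $N$ is any set of vertices outside $Y$, then adding the vectors in order gives
\begin{equation}\label{dim}
\dim(W+[N])=\min(6,\ \dim W+|N|).
\end{equation}
In particular, every simplex is mapped to an independent set.

Let $A\cup N$ and $A'\cup N'$ be simplices with the same span. Then $N=N'$ by (\ref{dim}). If $N$ is empty, then $A=A'$ by (S2). If $a\in N$, then $A\cup A'\subseteq N_Y(a)$, so $A\cup A'\cup N$ spans a subspace of dimension $\min(6,|A\cup A'\cup N|)$ by (S3) and (\ref{dim}), and again $A=A'$. Hence the seed is completed in $\cS'$.

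Next we determine the facets that a new block $T=[A\cup N]$ shares with other blocks. If $U\in\cF$ and $T+U\neq V$, then (\ref{dim}) shows that $|N|=1$, that $[A]\subseteq U$ and that $T\neq U$. So $T\cap U$ is spanned by the triangle $A$ of $Y$.

Now let $T'=[A'\cup N']$ be another new block of the same extension, with $T+T'\neq V$. We claim that the two tetrahedra share a triangle. If $N\cap N'\neq\emptyset$, then by (S3) and (\ref{dim}) their union has only five vertices. If $N\cap N'=\emptyset$, then (\ref{dim}) forces $|N|=|N'|=1$ and $\dim[A\cup A']=3$, and so $A=A'$ by (S2). This proves the claim.

Thus a new block shares with other members of $\cS'$ only the spans of its four triangles, and the span of a triangle not in $Y$ lies only in the two obvious blocks. Consider a cycle in a link $\cS'_L$ which contains a new block. By the above, $L=[e]$ for an edge $e$ of the corresponding tetrahedron, and the cycle follows the $10$-cycle of triangles and tetrahedra around $e$, in both directions, until it reaches a triangle of $Y$. If $e\notin Y$, it is this $10$-cycle. If $e\in Y$, then the part of the $10$-cycle inside $Y$ is a path of length $d\in\{2,4\}$ in $\cS_L$, and our cycle contains the complementary arc, of length $10-d\geq 6$. If it contains a second arc of this kind, from any of the extensions, its length is at least $12$. Otherwise it is closed up by a path in $\cS_L$. That path has length at least $d$, because $\cS_L$ has no cycles of length less than $10$. So $\cS'$ is sparse. \qed

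It remains to see that there are enough seeds.

\begin{lemma}\label{seeds}
Let $\cS$ be a $5$-system. For any two chambers $C,C'$ of $\Gamma(\cS)$ there is a seed under which $C$ and $C'$ are the images of flags of simplices of $Y$. Hence, if all seeds for $\cS$ are completed in $\cS$, then any two chambers lie in an apartment.
\end{lemma}

\proof Write $C=\{V_1,V_2,V_3,V_4\}$ and $C'=\{V'_1,V'_2,V'_3,V'_4\}$, with $\dim V_i=\dim V'_i=i$.

\textbf{Case I: $V_i=V'_i$ for some $i\geq 2$.} Take a ridge $L$, a basis of $L$, a $10$-cycle in $\cS_L$, and in each of the five facets of this cycle a vector outside $L$. These seven vectors define a seed on $Y_1$. Indeed, (S1) is clear, (S2) holds because a simplex $A$ can be recovered from $[A]\cap L$ and $[A]+L$, and (S3) follows from Lemma~\ref{neighbours}. Recall that any two edges of a generalized pentagon lie on a $10$-cycle, and that any two flags in a vector space admit a common adapted basis.

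If $V_2=V'_2$, we take $L=V_2$, a basis adapted to $V_1$ and $V'_1$, and a cycle through the edges $\{V_3,V_4\}$ and $\{V'_3,V'_4\}$. If $V_3=V'_3$, we choose a basis $b_1,b_2,b_3$ of $V_3$ adapted to both flags. We take $L=\<b_1,b_2\>$ and a cycle through $\{V_3,V_4\}$ and $\{V_3,V'_4\}$, and we use $b_3$ as one of the five vectors. If $V_4=V'_4$, we choose a basis $b_1,\ldots,b_4$ of $V_4$ adapted to both flags. We take $L=\<b_1,b_2\>$ and a cycle through the path $L+\<b_3\>,V_4,L+\<b_4\>$, and we use $b_3$ and $b_4$. Each time we get a seed as required.

\textbf{Case II: $V_i\neq V'_i$ for all $i\geq 2$.} Let $b_1,b'_1$ span $V_1,V'_1$, with $b_1=b'_1$ if $V_1=V'_1$. Choose $b_2,b'_2,b_3,b'_3,b_4,b'_4$ in this order, general in $V_2,V'_2,V_3,V'_3,V_4,V'_4$, respectively, over the spans of the preceding vectors. We map the two tetrahedra of $Y$ to the bases $(b_i)$ and $(b'_i)$. Here $Y=Y_3$ if $V_1\neq V'_1$. If $V_1=V'_1$, then $Y=Y_2$, the vertex $p$ is mapped to $b_1$, and the three antipodal pairs are mapped to the pairs $\{b_i,b'_i\}$, $i=2,3,4$.

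Clearly (S1) holds. For (S2), suppose $\<b_i\mid i\in I\>=\<b'_i\mid i\in I'\>=W\neq 0$. Let $b_r$ be the last one chosen among these vectors (the argument for $b'_r$ is the same). It lies in a span of earlier vectors, namely $W$, so $V_r\subseteq W$. As $I$ and $I'$ are subsets of $\{1,\ldots,r\}$, both are equal to this set. Hence $V_r=V'_r$ and $r=1$, and both simplices are the vertex $p$. For (S3), Lemma~\ref{neighbours} leaves only the sets containing exactly one of $b_i,b'_i$ for each $i$. These are independent: the vector with index $i$ is general in a space of dimension $i$, so it is not in the span of the $i-1$ preceding ones. \qed

\section{Arbitrary infinite skew fields}\label{skew}

We can now prove our First Main Result.

\emph{Proof of Theorem~\ref{mr1}.} Put $\kappa=|K|$. By a \emph{task} we mean one of the following: a facet; a pair $(L,\{x,y\})$ made up of subspaces of $V$; or, if $(n,m)=(4,5)$, a map from the vertex set of $Y_1$, $Y_2$ or $Y_3$ to $V$. There are $\kappa$ tasks. We list them as $(t_\alpha)_{\alpha<\kappa}$ in such a way that each occurs $\kappa$ times, and hence cofinally often.

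We define an increasing chain of sparse sets $\cS^\alpha$, starting with $\cS^0=\emptyset$ and taking unions at limit ordinals. Each successor step will add finitely many blocks. So $|\cS^\alpha|<\kappa$ for $\alpha<\kappa$, and Lemma~\ref{general}(1) provides all the general vectors we need.

If $t_\alpha$ is a facet, we add a block containing it, as in Corollary~\ref{leaf}. If $t_\alpha$ is a gap of $\cS^\alpha$, we add the inner blocks of a free shortcut, using Main Lemma~\ref{main} and Lemma~\ref{shortcuts}. If $t_\alpha$ is a seed for $\cS^\alpha$, we complete it as in Lemma~\ref{complete}. Otherwise we add nothing. In all cases the resulting set $\cS^{\alpha+1}$ is sparse.

The union $\cS$ of the chain is sparse, and every facet lies in infinitely many of its members. Any two vertices of a link $\cS_L$ are vertices of $\cS^\alpha_L$ for some $\alpha<\kappa$, and the corresponding task recurs after that. So $\cS$ has no gaps, and it is an $m$-system. For the same reason, if $(n,m)=(4,5)$, then every seed for $\cS$ is completed in $\cS$, and Lemma~\ref{seeds} applies. \qed

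\section{Flag-transitive examples}\label{transitive}

We turn to our Second Main Result, so $K$ is as in Theorem~\ref{mr2}. Blocks must now be added in whole orbits, and the members of an orbit have to be in general position with respect to each other. We achieve this by letting the field grow and letting the group permute the new indeterminates.

A \emph{stage} is a triple $(k,\cS,H)$. Here $k$ is an algebraically closed extension of $K$ with $|k|=|K|$, and $\cS$ is a sparse set of blocks in $k^{n+2}$. Further, $H$ is a free group with a given basis and with $|H|\leq|K|$, which acts on $k^{n+2}$ by semilinear automorphisms (not necessarily faithfully) and preserves $\cS$. We write $h=M_h\circ\sigma_h$, with $M_h\in\mathrm{GL}_{n+2}(k)$ and with $\sigma_h\in\mathrm{Aut}(k)$ acting on coordinates.

For a field $k'\supseteq k$ we identify a subspace of $k^{n+2}$ with its span over $k'$. A facet contained in two members of $\cS$ is their intersection, so it is defined over $k$. Therefore extending the field creates no new cycles in the links and does not change the distances between the old vertices. A stage $(k',\cS',H')$ \emph{extends} $(k,\cS,H)$ if $k\subseteq k'$ and $\cS\subseteq\cS'$, the basis of $H'$ contains that of $H$, and the new action of $H$ restricts to the old one. The union of a chain of at most $|K|$ stages is a stage.

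\begin{lemma}\label{generic}
Let $(k,\cS,H)$ be a stage, let $I$ be an $H$-set with $|I|\leq|K|$, and let $(E_i)_{i\in I}$ be nonzero subspaces of $k^{n+2}$ with $hE_i=E_{hi}$. Then there are an extension $(k',\cS,H)$ and vectors $v_i\in E_i\otimes k'$ with $hv_i=v_{hi}$, such that the coordinates of all the $v_i$, with respect to $k$-rational bases of the $E_i$, are jointly algebraically independent over $k$.
\end{lemma}

\proof Choose a basis $(e_{i,a})_a$ of each $E_i$ and independent indeterminates $Z_{i,a}$. Put $v_i=\sum_a e_{i,a}Z_{i,a}$, and let $k'$ be an algebraic closure of the field generated by $k$ and all $Z_{i,a}$. Let $h$ belong to the basis of $H$. Since $(he_{i,a})_a$ is a basis of $E_{hi}$, we have $v_{hi}=\sum_a (he_{i,a})Z'_{i,a}$, where $(Z'_{i,a})_a$ arises from $(Z_{hi,a})_a$ by an invertible linear substitution over $k$. So $\sigma_h$ extends to an automorphism of $k'$ with $Z_{i,a}\mapsto Z'_{i,a}$, and then $hv_i=v_{hi}$. As $H$ is free, these choices define an action. \qed

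\begin{prop}\label{closure}
Every stage $(k,\cS,H)$ has an extension $(k',\cS',H)$ such that
\begin{itemize}
\item[$(1)$] every facet of $k^{n+2}$ lies in a member of $\cS'\setminus\cS$;
\item[$(2)$] no gap of $\cS$ in $k^{n+2}$ is a gap of $\cS'$;
\item[$(3)$] if $(n,m)=(4,5)$, every seed for $\cS$ in $k^{n+2}$ is completed in $\cS'$.
\end{itemize}
\end{prop}

\proof It suffices to achieve each of the three properties by a separate extension. Each time we apply Lemma~\ref{generic}. By Lemma~\ref{general}(2), the vector $v_i$ is then general in $E_i$ over all subspaces that can be defined without its coordinates.

(1) Let $I$ be the set of facets of $k^{n+2}$, put $E_\pi=k^{n+2}$, and add all blocks $\pi+\<v_\pi\>$. They are permuted by $H$. By Corollary~\ref{leaf}, applied to each of them and the set of all other blocks, none of them lies on a cycle.

(2) For a gap $(L,\{x,y\})$ let $\ell\in\{m-1,m\}$ be the length of its shortcuts. Let $I$ be the set of all quadruples $(L,x,y,j)$, where $(L,\{x,y\})$ is a gap and $j$ is the position of an inner facet, counted from $x$. We identify $(L,x,y,j)$ with $(L,y,x,\ell-j)$. To such a quadruple we attach the subspace $E_j$ of Main Lemma~\ref{main}; this is compatible with the identification and with the action of $H$. The formulas of the Main Lemma now produce one shortcut for each gap, and $H$ permutes these shortcuts. By the Main Lemma, each is free over $\cS$ together with the inner blocks of the others. (Its ends are still at distance at least $3$ after these blocks have been added, and the proof of the Main Lemma uses the hypothesis on the distance only through this weaker bound.) So Lemma~\ref{shortcuts} applies.

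(3) Let $I$ be the set of pairs $(\varphi,a)$, where $\varphi$ is a seed and $a$ is a vertex of $X$ outside its domain, with $h(\varphi,a)=(h\circ\varphi,a)$. Put $E_i=k^{n+2}$, and extend each $\varphi$ by $a\mapsto v_{(\varphi,a)}$. The new blocks are permuted by $H$, and Lemma~\ref{complete} applies. \qed

The second ingredient enlarges the group.

\begin{prop}\label{hnn}
Let $(k,\cS,H)$ be a stage, and let $b$ and $b'$ be ordered bases of members $S$ and $S'$ of $\cS$. Then there is an extension $(k',\cS',F)$ and an element $g\in F$ with $gb=b'$.
\end{prop}

\proof Let $F=H*\<g\>$, with $g$ a new basis element. For each $f\in F$ take a pair $Z^f=(Z^f_1,Z^f_2)$ of vectors whose $2(n+2)$ entries are new indeterminates, and let $k'$ be an algebraic closure of the field that all of these generate over $k$. For each basis element $u$ of $F$ choose an automorphism $\sigma_u$ of $k'$ with $\sigma_u(Z^f)=Z^{uf}$ for all $f$, which acts on $k$ as before if $u\in H$ and trivially if $u=g$. Complete $b$ to a basis of $k^{n+2}$ by vectors $c_1,c_2$, and define the invertible matrix $M_g$ by
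$$M_gb=b',\qquad M_gc_1=Z^1_1,\qquad M_gc_2=Z^1_2.$$
Together with the old matrices $M_h$, this defines a semilinear action of $F$ with $gb=b'$. We put $\cS'=\bigcup_{f\in F}f\cS$, and we must show that $\cS'$ is sparse.

Consider the Bass--Serre tree with vertex set $F/H$ and edge set $F$, in which the edge $f$ joins $fH$ to $fgH$. To the vertex $fH$ we attach the sparse set $f\cS$. To the edge $f$ we attach the block $B_f=fS'=fgS$, which belongs to the sets at both of its ends. Removing the edge $f$ splits the tree into a \emph{negative} side, containing $fH$, and a \emph{positive} side.

STEP I. We show: if $U$ is a block from the negative side of an edge $f$ and $U'\neq B_f$ is a block from its positive side, then $U\neq U'$, and every facet common to $U$ and $U'$ lies in $B_f$.

We may assume $f=1$. Let $k_0$ be the field generated by $k$ and the entries of all $Z^w$ with $w\neq 1$. For a reduced word $w=u_1\cdots u_r$ in the basis of $F$, with prefixes $w_i=u_1\cdots u_i$, we have
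$$M_w=M_{u_1}\,\sigma_{w_1}(M_{u_2})\cdots\sigma_{w_{r-1}}(M_{u_r}).$$
The $i$-th factor is defined over $k(Z^{w_{i-1}})$ if $u_i=g$, over $k(Z^{w_i})$ if $u_i=g^{-1}$, and over $k$ otherwise. So $Z^1$ occurs only in the first factor, and only if $u_1=g$. Now $wH$ lies on the positive side exactly when $u_1=g$, and the blocks in $\sigma_w\cS$ are defined over $k$. Hence $U$ is defined over $k_0$, and $U'=M_gU_0$ for a block $U_0\neq S$ defined over $k_0$.

If $U_0+S$ is the whole space, then $U_0$ contains $k_0$-rational vectors in $c_1+S$ and in $c_2+S$. Their images under $M_g$ have entries that are jointly algebraically independent over $k_0$. So $U+U'$ is the whole space, and there is no common facet. Otherwise $\pi=M_g(U_0\cap S)$ is a facet of $S'=B_1$, defined over $k_0$, and $U'=\pi+\<M_gz\>$ for a $k_0$-rational vector $z\notin S$. The entries of $M_gz$ are algebraically independent over $k_0$, so the assertion follows from Lemmas~\ref{general}(2) and~\ref{oneblock}.

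STEP II. Suppose that some link of $\cS'$ contains a cycle of length less than $2m$. Its blocks come from the vertices of a finite subtree, and we choose the cycle and the subtree so that the latter is as small as possible. Since each $f\cS$ is sparse, the subtree contains an edge $f$. Let $\cS^-$ and $\cS^+$ be the unions of the sets attached to the vertices of the subtree on the negative and on the positive side of $f$. By Step~I, $\cS^-\cap\cS^+=\{B_f\}$.

By minimality, the cycle contains a block outside $\cS^+$ and a block outside $\cS^-$. Take a maximal arc of the cycle all of whose blocks lie in $\cS^+\setminus\{B_f\}$, containing at least one block. Its ends are two distinct facets, each of which also lies in a member of $\cS^-$. By Step~I both lie in $B_f$. So the arc, closed up by $B_f$, is a cycle in the same link. It is not longer than the original one, and all its blocks belong to $\cS^+$. This contradicts the minimality of the subtree. \qed

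\emph{Proof of Theorem~\ref{mr2}.} Start with the stage $(K,\emptyset,1)$. Given a stage $(k_r,\cS^r,H_r)$, first apply Proposition~\ref{closure}. Then apply Proposition~\ref{hnn} to each pair of ordered $k_r$-rational bases of members of $\cS^r$ in turn, taking unions at limit ordinals; there are at most $|K|$ such pairs. Call the result $(k_{r+1},\cS^{r+1},H_{r+1})$. Let $(k,\cS,H)$ be the union of these stages over all $r\in\mathbb{N}$.

Any finite collection of vectors, subspaces and members of $\cS$ is already present at some finite stage $r$. Hence $\cS$ is a sparse set without gaps, and each facet lies in infinitely many of its members, so $\cS$ is an $m$-system. For the same reason $H$ is transitive on the ordered bases of members of $\cS$. If $(n,m)=(4,5)$, all seeds are completed, and Lemma~\ref{seeds} provides the apartments.

Finally, $k$ and $K$ are algebraically closed fields of the same characteristic, and both have transcendence degree $|K|$ over the prime field. So they are isomorphic, and we may take for $G$ the group of semilinear maps induced by $H$. \qed

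\end{document}
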